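\documentclass[aps,prl,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lt}{\mathsf{L}}

\begin{document}

\title{Holographic Disorder at Two Loops:\\ Electric and Magnetic Imperfections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute in closed form the two-loop beta functions of quenched electric and magnetic disorder in $(2+1)$-dimensional conformal field theories dual to Einstein-Maxwell gravity, including the inhomogeneous backreaction.
For a random chemical potential, the new coefficient fixes the power-law prefactor of the scale at which the disorder becomes strong.
A random vector potential, which does not run at one loop, turns out to be marginally relevant.
\end{abstract}
\maketitle

White noise coupled to a conserved current is marginal by power counting in every $(2+1)$-dimensional conformal field theory (CFT), so its fate is decided by loop corrections.
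For free Dirac fermions these are well understood.
A random chemical potential grows toward the infrared, with a flow known beyond one loop, while a random vector potential produces a line of fixed points~\cite{LFSG,SOGR}.

Less is known without quasiparticles.
Adams and Yaida~\cite{AY} showed that electric disorder is marginally relevant in holographic CFTs by computing the leading logarithm.
Logarithms in the averaged metric were later interpreted as a shift of the dynamical exponent~\cite{HS,GL,AN}, and that exponent was then found to run~\cite{GanL}.
Ganesan, Lucas and Radzihovsky~\cite{GLR} derived the one-loop flow of electric disorder from the nonrenormalization of the current and matched it to a self-consistent homogeneous geometry.
To our knowledge this is the best existing result for the present problem.
Related work treats nearly marginal scalar disorder at the same order~\cite{HSL}, and disordered charged horizons numerically~\cite{AGR}.
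The inhomogeneous part of the metric drops out of all these one-loop flows.

In this paper we go to two loops, where that part contributes.
We define the running coupling through the entropy density $s(T)$, so that it does not depend on bulk coordinates.
With $\Lambda$ the cutoff of the disorder, write
\be
s(T)=e^{-2\ell}s_{\rm clean}(\Lambda)=e^{2\nu}s_{\rm clean}(T),\qquad g\equiv\frac{d\nu}{d\ell}.
\ee
Then $e^{\ell}/\Lambda$ is the thermal length and $\bar z=-d\log T/d\ell=1+g$ is the running dynamical exponent.
We find, up to $O(g^4)$,
\begin{align}
\text{electric:}\quad \frac{dg}{d\ell}&=2g^2+\Big(\frac{1337339}{20790}-\frac{256}{3}\log2\Big)g^3\simeq2g^2+5.178\,g^3,\label{mainE}\\
\text{magnetic:}\quad \frac{dg}{d\ell}&=\Big(\frac{177169}{8910}-\frac{256}{9}\log2\Big)g^3\simeq0.168\,g^3.\label{mainB}
\end{align}
The term $2g^2$ is the result of~\cite{AY,GLR}.
The cubic coefficients are new, and are invariant under redefinitions $g\to g+O(g^2)$.
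We work in classical gravity and perturbatively in the disorder.

The bulk action, with unit AdS radius and its overall factor dropped, is
\be
S=\int d^4x\sqrt{-\det g_{MN}}\,\big(R+6-F_{MN}F^{MN}\big).
\ee
The boundary metric is flat and all fields are regular in the interior.
Electric disorder is a static Gaussian boundary value $V({\bf x})$ of $\Phi\equiv A_0$, with zero mean and $[V({\bf x})V({\bf x}')]_{\rm d.a.}=f\delta^2({\bf x}-{\bf x}')$ below the cutoff.
Magnetic disorder gives this distribution instead to each spatial component $A_i$.
In either case the bare coupling is
\be
g_0=\frac{3f}{16\pi},
\ee
which is $3f_{\rm dis}G_{\rm N}/4g_4^2L^2$ in the notation of~\cite{AY} and $3D/32$ in that of~\cite{GLR}.

We first identify the quantities that determine the two-loop terms, using the standard separation of scales.
Divide the disorder into hard modes and much softer ones.
At the depth in the bulk where the soft modes live, the hard modes have decayed exponentially, except for those of their products that carry small total momentum.
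These products can be replaced by a change of boundary data, as follows.

(i) The averaged metric returns to AdS$_4$ with rescaled coordinates, as it does for a periodic potential~\cite{CLS}.
Call the new speed of light $e^{-\nu_h}$.
The thermal pressure and the entropy at low $T$ are multiplied by $e^{2\nu_h}$.

(ii) The soft source is transmitted with unit coefficient, because a constant shift of $A_\mu$ is an exact symmetry of the field equations.
This is the nonrenormalization used in~\cite{GLR}.

(iii) The hard modes generate an additional random gauge potential.
It is odd in the sources, so it begins with three modes whose momenta nearly sum to zero.
On soft scales it is white noise, of strength $\delta_h=O(g_0^3)$.

All other induced couplings (the variance of a random metric, higher cumulants, derivative and multitrace terms) have negative mass dimension and are suppressed by powers of the ratio of scales.
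Restoring the speed of light to one rescales $A_0$ but not $A_i$, and white noise in $A_i$ is invariant under spatial dilatations.
The soft modes therefore see the original problem with
\be
g_0\to e^{2\nu_h}(g_0+\delta_h)\quad\text{(electric)},\qquad g_0\to g_0+\delta_h\quad\text{(magnetic)}.\label{match}
\ee

Each independent scale in a momentum integral yields one power of $\ell$.
As we verify below, a single mode contributes $g_0\,d\ell$ to $\nu$.
Two electric modes contribute $g_0^2\,\mathcal K\,d\ell_1d\ell_2$, where $\ell_j=\log(\Lambda/k_j)$, and (\ref{match}) requires the symmetrized kernel $\mathcal K$ to approach $1$ at large $|\ell_1-\ell_2|$.
Define the single-scale coefficients $\kappa$ and $c$ by
\be
\kappa=\int d(\ell_1-\ell_2)\,(\mathcal K-1),\qquad d\delta_h=c\,g_0^3\,d\ell ,
\ee
with $c=c_E$ or $c_B$ for the two kinds of disorder.

At order $g_0^3$, three separated scales give $\frac43\ell^3$ by iterating (\ref{match}).
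There are three unsuppressed regions with two independent scales.
One hard mode and a soft pair give $4\kappa\int\ell\,d\ell$.
A hard pair and one soft mode give $2\kappa\int\ell\,d\ell$.
A hard triple with soft total momentum gives $c_E\int\ell\,d\ell$.
Hence
\be
\nu=g_0\ell+g_0^2(\ell^2+\kappa\ell)+g_0^3\Big[\tfrac43\ell^3+\big(3\kappa+\tfrac12c_E\big)\ell^2+O(\ell)\Big]+\dots
\ee
We have omitted the effects of the two ends of the range of scales.
Modes near the cutoff redefine $g_0$ and add a constant to $\nu$.
Modes near the thermal scale add to $\nu$ and $\ell$ power series in the running coupling, which at this order only redefines $g$.
In the magnetic case the factor $e^{2\nu_h}$ is absent, and the only term through $g_0^3$ that is nonlinear in $\ell$ is $\frac12c_Bg_0^3\ell^2$.
Differentiating twice and eliminating $g_0$ gives
\be
\frac{dg}{d\ell}=2g^2+(2\kappa+c_E)g^3\quad\text{(electric)},\qquad \frac{dg}{d\ell}=c_Bg^3\quad\text{(magnetic)}.\label{structure}
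\ee
It remains to compute $\kappa$, $c_E$ and $c_B$.
We write $\kappa=\kappa_0+\kappa_1$, according to whether the second-order metric carries momentum ${\bf q}=0$ or ${\bf q}\neq0$.

For ${\bf q}=0$ take $ds^2=\zeta^{-2}[-n^{-2}(dx^0)^2+dr^2+d{\bf x}^2]$, with $\zeta$ and $n$ functions of $r$ and $n(0)=1$.
The field equations give
\be
(n\Phi')'=k^2n\Phi,\qquad \Big(\frac{n'}{n^2\zeta^2}\Big)'=-J\equiv-n\big[2\Phi'^2+(\partial_i\Phi)^2\big]_{\rm d.a.},\qquad \zeta'=1-\frac{rn'}{3}+O(V^4).
\ee
Thus $\nu=\log n(\infty)=\int_0^\infty JG\,dr$, where $G=\int_0^rn\zeta^2dr$.
At lowest order, a mode of mean square $V_k^2$ has $\Phi\propto e^{-kr}$ and
\be
n'=\tfrac32V_k^2\,k\,r^2e^{-2kr},\qquad \nu=\frac{3V_k^2}{8k^2}.\label{first}
\ee
For a momentum shell $V_k^2=fk^2d\ell/2\pi$, so that $\nu=g_0\,d\ell$ as claimed.

The next correction is linear in the profile $n'$ produced by a second mode.
It is therefore enough to treat a small step $n=1+\eta\,\theta(r-r_0)$, which reflects the first mode with amplitude $-\eta/2$.
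Keeping $\Phi(0)$ fixed and writing $y_0=2kr_0$, we get
\begin{gather}
\delta J=\eta V_k^2k^2e^{-y_0}\big[3e^{-2kr}+\theta(r_0-r)\big],\qquad \delta G'=\eta\,\theta(r-r_0)\big(r^2-\tfrac23rr_0\big),\\
\delta\nu=\frac{\eta V_k^2}{16k^2}\,e^{-y_0}\Big(12+4y_0+y_0^2+\frac{y_0^4}{12}\Big).
\end{gather}
Set $k=k_1$ and integrate over $r_0$ against the profile (\ref{first}) of a mode $k_2$.
With $x_1=k_1/(k_1+k_2)$, the unsymmetrized kernel is
\be
\mathcal K_0=2(1-x_1)^3\big(1+x_1+x_1^2+\tfrac52x_1^4\big).
\ee
Its limits $2$ and $0$ confirm (\ref{match}).
Since $2(1-x_1)$ symmetrizes to $1$,
\be
\kappa_0=\int_0^1\frac{dx_1}{x_1(1-x_1)}\big[\mathcal K_0-2(1-x_1)\big]=-\frac{25}{12}.\label{kappa0}
\ee

For ${\bf q}\neq0$ we can avoid the fourth-order Einstein equations by turning on a temperature much smaller than the momenta.
The on-shell Lagrangian per unit area is the pressure, whose thermal part is $Me^{2\nu}$ with $M=(4\pi T/3)^3$.
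We thus need the $O(M)$ term in the graviton exchange between two pairs of sources on the black brane.

Different ${\bf q}$ decouple at this order, so we align ${\bf q}$ with the $x$ axis and choose the gauge
\be
ds^2=\frac1{z^2}\Big[-e^{\Psi}(dx^0)^2+e^{-\Psi}(dy+a\,dz)^2+Ue^{2\chi}dx^2+\frac{dz^2}{U}\Big],
\ee
where the four functions depend on $z$ and $x$.
To $O(M)$ the black brane is $U=1+u$, $\Psi=-u$, $\chi=a=0$, with $u=Mz^3/2$.
Let $N=Ue^\chi$, and let primes and dots denote $\partial_z$ and $\partial_x$.
The Lagrangian reduces to
\be
\mathcal L=-\frac{2(e^\chi)'(U-1-u)}{z^3}-\frac{N\Psi'^2+\dot\Psi^2/N+e^{-\Psi-\chi}\dot a^2}{2z^2}
+2e^{-\Psi}\Big[N(\Phi'-a\partial_y\Phi)^2+\frac{\dot\Phi^2}{N}\Big]+2e^\chi(\partial_y\Phi)^2.\label{L}
\ee
The total derivative has been chosen to suit the boundary conditions: $\chi=\Psi=0$ at $z=0$, while at large $z$ the function $\chi$ is free (it is pure gauge there) and the other perturbations decay.
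The three Einstein equations lost in fixing the gauge follow from the Bianchi identity and this decay.
Putting $N=(1+u)e^\omega$ and $\Psi=-u+\psi$, the terms we need are
\begin{align}
\mathcal L_{\rm ex}={}&-\frac{2(1+u)\chi'(\omega-\chi)}{z^3}-\frac{(1+u)(\psi'^2+\dot a^2)+(1-u)\dot\psi^2}{2z^2}+\frac{3M}{2}\omega\psi'\nonumber\\
&+2\big[(Z-X)\omega-(Z+X)\psi+Y\chi-2Wa\big],\label{Lex}
\end{align}
with $Z=(1+2u)\Phi'^2$, $X=\dot\Phi^2$, $Y=(\partial_y\Phi)^2$ and $W=(1+2u)\Phi'\partial_y\Phi$.

Consider two unit sources with ${\bf k}_1+{\bf k}_2={\bf q}$.
In units $K\equiv k_1+k_2=1$, elliptic coordinates read
\be
q=t\in(0,1),\qquad {\bf k}_{1,2}=\tfrac12\big(t\pm\cos\vartheta,\ \pm\sqrt{1-t^2}\sin\vartheta\big),\qquad k_{1,2}=\tfrac12(1\pm t\cos\vartheta).
\ee
We abbreviate
\be
\lambda=1-t^2,\qquad \sigma=\sin^2\vartheta,\qquad \tau=2-\sigma,\qquad \Pi=k_1k_2=\tfrac14(\lambda+t^2\sigma).
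\ee
At $M=0$ the sources, symmetrized in the two modes, are
\be
(Z+X,\ Z-X,\ Y,\ W)=\tfrac14e^{-z}\big(\lambda\tau,\ (1+t^2)\sigma,\ \lambda\sigma,\ it\sqrt\lambda\sin\vartheta\cos\vartheta\big).
\ee
The equations from (\ref{Lex}) are then
\be
\chi'=z^3(Z-X),\quad \Big(\frac{\omega-\chi}{z^3}\Big)'=X-Y-Z,\quad \Big(\frac{\psi'}{z^2}\Big)'-\frac{t^2\psi}{z^2}=2(Z+X),\quad a=-\frac{4z^2W}{t^2}.
\ee
They are solved by
\be
\omega=\frac\sigma4\big[3(1+t^2)\gamma+\lambda z^3e^{-z}\big],\qquad \omega-\chi=\frac\sigma2z^3e^{-z},\qquad \psi=-\frac\tau2h,\label{sol}
\ee
where
\be
h=\frac2\lambda\big[(1+tz)e^{-tz}-(1+z)e^{-z}\big]-z^2e^{-z},\qquad \gamma=h|_{t=0}=2-(z^2+2z+2)e^{-z}.
\ee

At $O(M)$ the Maxwell equation $[(1+Mz^3)\Phi']'=k^2\Phi$ gives $\Phi=e^{-kz}(1+M\rho_k)$, with
\be
\rho_k=\frac{kz^4}{8}-\frac{z^3}{4}-\frac{3z^2}{8k}-\frac{3z}{8k^2}.
\ee
This multiplies $X$ and $Y$ by $1+MH$, and $Z$ by $1+M(H+\Delta)$.
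Eliminating $a$ leaves the term $8z^2|W|^2/[(1+u)t^2]$, which is multiplied by $1+M\Theta$.
Here
\begin{gather}
H=\frac{z^4}{8}-\frac{z^3}{2}-\frac{3z^2}{8\Pi}-\frac{3(1-2\Pi)z}{8\Pi^2},\qquad
\Delta=\frac{3z^2}{4\Pi}+\frac{3(1-2\Pi)z}{4\Pi^2}+\frac{3(1-3\Pi)}{8\Pi^3},\nonumber\\
\Theta=\frac{z^4}{4}-\frac{z^3}{2}-\frac{3z^2}{4\Pi}-\frac{3(1+z)}{4\Pi^2}.
\end{gather}
Because the action is stationary, its $O(M)$ term $Mb$ can be evaluated on the $M=0$ solution:
\begin{align}
b=\int_0^\infty dz\Big\{&-\chi'(\omega-\chi)-\frac z4(\psi'^2-t^2\psi^2)+\frac32\omega\psi'+\frac{He^{-z}}{4}\big[3\sigma^2(1+t^2)\gamma+\lambda\tau^2h\big]\nonumber\\
&+2\Pi\Delta e^{-z}(\omega-\psi)+\frac12\lambda\sigma(1-\sigma)z^2e^{-2z}\Theta\Big\}.\label{b}
\end{align}

The two Wick contractions with ${\bf q}\ne0$ contribute $2f^2\int d^2k_1d^2k_2\,(2\pi)^{-4}K^{-4}b$ to $2\nu$.
The measure is
\be
\int d^2k_1d^2k_2\,(\cdots)=(2\pi)^2\int K^3dK\,\langle\Pi\,\cdots\rangle,\qquad \langle\cdots\rangle\equiv\int_0^1dw\int_0^{2\pi}\frac{d\vartheta}{2\pi}(\cdots),\qquad w=\sqrt\lambda .
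\ee
The average $\langle\Pi b\rangle$ converges, so there is no double logarithm, in agreement with~\cite{AY}.
We evaluate it in the Appendix.
Using $f/2\pi=8g_0/3$,
\be
\kappa_1=\frac{64}{9}\langle\Pi b\rangle=\frac{4255}{378}-\frac{32}{3}\log2\simeq3.863.\label{kappa1}
\ee
The inhomogeneous metric thus outweighs the homogeneous contribution (\ref{kappa0}) and reverses the sign of $\kappa$.

Finally we compute the noise generated at third order, setting $M=0$.
Let $D^a=\frac14\partial\mathcal L/\partial(\partial_a\Phi)$ be the electric flux, and add a third mode $\Phi=e^{-iqx-qz}$ with ${\bf k}_3=-{\bf q}$.
The metric (\ref{sol}) changes its flux by
\be
\delta D^z=(\omega-\psi)\Phi',\qquad \delta D^x=-(\omega+\psi)\dot\Phi,\qquad \delta D^y=-a\Phi'.
\ee
The zero-momentum part of $D^z$ is independent of $z$ and vanishes at infinity.
The potential generated in the infrared is therefore $-\int dz\,\delta D^z$.

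For magnetic disorder we use bulk electric-magnetic duality, $F_{ab}=\epsilon_{abc}D^c$ with $a,b,c\in\{z,x,y\}$.
It maps a unit mode of $\Phi$ to a unit transverse mode of $A_i$ and leaves the metric unchanged.
The generated vector potential is then $\epsilon_{ij}\int dz\,\delta D^j$.

With $E=k_1+k_2+k_3$ and $\xi_j=1-2k_j/E$, the required integrals are
\be
q\int_0^\infty dz\,e^{-qz}\,(\omega,\ \psi,\ a)=\frac1{E^2}\Big(\frac32\sigma,\ -\frac34\tau\xi_3,\ -i\sqrt{\xi_3}\sin2\vartheta\Big).
\ee
We now switch to units $E=2$, in which $k_j=1-\xi_j$, $\sum\xi_j=1$ and $\sigma=\sigma_3\equiv4\xi_1\xi_2/k_3^2$.
Define
\be
Q_3=\frac{\sigma_3(2-\xi_3)}{4},\qquad \alpha_3=\frac34\big[\sigma_3(2+\xi_3)-2\xi_3\big],\qquad \beta_3=\frac{4\sqrt{\xi_1\xi_2\xi_3}\,(\xi_2-\xi_1)}{k_3^2},
\ee
and their cyclic permutations.
Averaging over the choice of the third mode, the cubic vertices are
\be
C_E=\frac18\Big(1+2\sum_jQ_j\Big),\qquad |C_B|=\frac1{12}\Big|\sum_j(\alpha_j+i\beta_j)\hat k_j\Big|.\label{C}
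\ee
The unit vectors $\hat k_j$ are written as complex numbers, oriented so that $\hat k_2/\hat k_1=(\sqrt{\xi_1\xi_2}+i\sqrt{\xi_3})^2/k_1k_2$.

By Wick's theorem the generated noise has strength $6f^3\int d^2k_1d^2k_2\,(2\pi)^{-4}|C|^2$, with an extra factor $\frac12$ for each component of $A_i$.
In terms of the sides of the momentum triangle, $d^2k_1d^2k_2=2\pi k_1k_2k_3\,dk_1dk_2dk_3/{\rm Area}$.
Heron's formula turns the strength into $12f(f/2\pi)^2\langle P|C|^2\rangle_\triangle\,d\ell$.
Here $P=k_1k_2k_3$, and in $\langle\cdots\rangle_\triangle$ the $\xi_j$ are the squared components of a uniformly distributed unit three-vector.
The averages, computed in the Appendix, give
\begin{align}
c_E&=\frac{256}{3}\langle PC_E^2\rangle_\triangle=\frac{159319}{3465}-64\log2\simeq1.618,\label{cE}\\
c_B&=\frac{128}{3}\langle P|C_B|^2\rangle_\triangle=\frac{177169}{8910}-\frac{256}{9}\log2\simeq0.168.\label{cB}
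\end{align}
Inserting (\ref{kappa0}), (\ref{kappa1}), (\ref{cE}) and (\ref{cB}) into (\ref{structure}) yields (\ref{mainE}) and (\ref{mainB}).
The sign of $c_B$ does not rest on the near cancellation in (\ref{cB}): it is the average of a square, and $|C_B|=\frac14$ at $\xi_j=(\frac12,\frac12,0)$.

There are three useful checks.
First, the limit $q\to0$ of the exchange must reproduce a homogeneous calculation.
For one cosine with $k=\frac12$ and unit mean square, the $x$-averaged equations from (\ref{L}) give $\Psi(\infty)=-2$ and $\chi(\infty)=0$ at second order, as in~\cite{CLS}.
The fourth-order corrections are $-\frac12$ and $\frac{15}{64}$.
The thermal pressure is multiplied by $e^{\chi(\infty)-3\Psi(\infty)/2}$, whose quartic term is $\frac92+\frac34+\frac{15}{64}=\frac{351}{64}$.
At small nonzero $q$, the field $\psi$ has a long tail $-\tau(1+qz)e^{-qz}$.
This tail no longer rescales the temperature, which removes $\frac98\tau^2$, and it contributes $\frac3{16}\tau^2$ through the second term of (\ref{b}).
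We therefore expect $b\to\frac{351}{64}-\frac{15}{16}\tau^2$, and Eq.~(\ref{bn}) gives exactly this for every $\vartheta$.

Second, at fixed $k_1-k_2$ the function $b$ has poles $q^{-4}$ and $q^{-2}$, since $\cos\vartheta=(k_1-k_2)/q$.
By locality they can come only from the tail of $\psi$, whose amplitude is $-\tau/\lambda$.
Expanding (\ref{bn}) shows that they coincide with the poles of $-\frac{15}{16}\tau^2/\lambda^2$ for every $\Pi$.

Third, the matching rule can be tested on a free Dirac cone, for which $g_0=f/2\pi$.
The cubic vertex is the symmetrization of $-{\bf k}_1\cdot{\bf k}_3/k_1^2k_3^2$, which equals $1/6R^2$ with $R$ the circumradius of the momentum triangle.
Since $\int d^2k_1d^2k_2\,R^{-4}=24\pi^2\int d\ell$, we get $c=1$.
In $2+\epsilon$ spatial dimensions, the coupling $\tilde g$ defined by (\ref{match}) obeys $d\tilde g/d\ell=(2\bar z-2-\epsilon)\tilde g+c\tilde g^3$.
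At its fixed point $\tilde g\simeq\epsilon/2$,
\be
\bar z=1+\frac\epsilon2-\frac{c\,\epsilon^2}{8}+O(\epsilon^3).\label{eps}
\ee
For $c=1$ this is the known two-loop exponent~\cite{SOGR}.

To summarize, both kinds of disorder drive the holographic CFT away from its clean fixed point.
Integrating (\ref{mainE}) and (\ref{mainB}), the disorder becomes strong at lengths $R_E$ and $R_B$ given by
\be
\Lambda R_E\propto g_0^{(2\kappa+c_E)/4}e^{1/2g_0}\simeq g_0^{1.294}\,e^{1/2g_0},\qquad \log(\Lambda R_B)=\frac{1}{2c_Bg_0^2}+O\Big(\frac1{g_0}\Big).
\ee
The one-loop flow fixes only the exponential in $R_E$, while higher loops change only the constant of proportionality as $g_0\to0$.
The magnetic result shows that current conservation does not make a random vector potential exactly marginal: the fixed line of free Dirac fermions has no counterpart in Einstein-Maxwell theory.

The same mechanism affects isotropic electric disorder whose spectrum $f(k)$ vanishes as a power at small $k$.
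Such disorder is irrelevant by power counting~\cite{GL}.
But $C_E$ is strictly positive, so it generates white noise of strength $6\int d^2k_1d^2k_2\,(2\pi)^{-4}f(k_1)f(k_2)f(k_3)C_E^2>0$, which then grows according to (\ref{mainE}).

Adams and Yaida raised the possibility of an unstable disordered critical point above two spatial dimensions.
A formal continuation of (\ref{mainE}) to $2+\epsilon$ has one, with $\bar z$ given by (\ref{eps}) at $c=c_E$ and inverse correlation length exponent $\epsilon+1.294\,\epsilon^2+O(\epsilon^3)$.
Perturbation theory cannot decide whether it survives at $\epsilon=1$, nor what lies beyond the lengths $R_E$ and $R_B$.

\appendix
\section{APPENDIX}

We begin with the radial integrals in (\ref{b}).
The moments $h_n=\int_0^\infty z^ne^{-z}h\,dz$ are
\be
h_n=\frac{2\,n!}{\lambda}\Big[\frac{1+(n+2)t}{(1+t)^{n+2}}-\frac{n+3}{2^{n+2}}\Big]-\frac{(n+2)!}{2^{n+3}}.
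\ee
At $t=0$ they give the moments of $\gamma$, namely $\frac14,\frac58,2,\frac{63}8,\frac{297}8$ for $n=0,\dots,4$.
Multiplying the equation $h''-2h'/z-t^2h=-\lambda z^2e^{-z}$ by $zh$ and by $z^2h'$ and integrating, we obtain
\be
\int z(h'^2+t^2h^2)\,dz=\lambda h_3,\qquad \int z(3h'^2-t^2h^2)\,dz=\lambda(h_4-4h_3).
\ee
The six terms of (\ref{b}) are then, in order,
\begin{align*}
I_1&=-\tfrac{45}{64}\sigma^2(1+t^2),\qquad I_2=-\tfrac1{32}\lambda\tau^2(h_4-5h_3),\qquad I_3=\tfrac3{16}\sigma\tau(6h_2-\lambda h_3),\\
I_4&=\frac{9\sigma^2(1+t^2)}{256}\Big(15-\frac6\Pi-\frac5{\Pi^2}\Big)+\frac{\lambda\tau^2}{32}\Big(h_4-4h_3-\frac{3(h_2-2h_1)}{\Pi}-\frac{3h_1}{\Pi^2}\Big),\\
I_5&=\frac{9\sigma(1+t^2)}{64}\Big(6+\frac2\Pi+\frac1{\Pi^2}\Big)+\frac{9\sigma\lambda}{128}\Big(2+\frac1\Pi+\frac1{\Pi^2}\Big)+\frac{3\tau}{8}\Big(2h_2-4h_1+\frac{2h_1-3h_0}{\Pi}+\frac{h_0}{\Pi^2}\Big),\\
I_6&=\frac{3\lambda\sigma(1-\sigma)}{64}\Big(5-\frac6\Pi-\frac5{\Pi^2}\Big).
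\end{align*}
Their sum is $b=b_0+b_1/\Pi+b_2/\Pi^2$, with
\begin{align}
b_0&=\tfrac{54-15\lambda}{32}\sigma-\tfrac{90+15\lambda}{256}\sigma^2+\tfrac1{32}\lambda\tau(\tau-6\sigma)h_3+\tfrac98\sigma\tau h_2+\tfrac34\tau(h_2-2h_1),\nonumber\\
b_1&=\tfrac{72-63\lambda}{128}\sigma-\tfrac{54-63\lambda}{128}\sigma^2-\tfrac3{32}\lambda\tau^2(h_2-2h_1)+\tfrac38\tau(2h_1-3h_0),\label{bn}\\
b_2&=\tfrac{36-39\lambda}{128}\sigma-\tfrac{90-105\lambda}{256}\sigma^2-\tfrac3{32}\lambda\tau^2h_1+\tfrac38\tau h_0.\nonumber
\end{align}

Next we compute $\langle\Pi b\rangle$, writing $\Lt=\log2$.
The $\vartheta$-averages of $\sigma,\sigma^2,\sigma^3$ are $\frac12,\frac38,\frac5{16}$.
Those of $(1,\sigma,\sigma^2)/4\Pi$ are $\frac1w$, $\frac1{1+w}$ and $\frac{1+2w}{2(1+w)^2}$.
The terms of $\Pi b_0$, $b_1$ and $b_2/\Pi$ that contain no $h_n$ therefore contribute
\be
\frac{521}{4096}+\frac{105}{1024}+\Big(\frac{57}{32}\Lt-\frac{279}{256}\Big).\label{part1}
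\ee
The remaining terms give $\sum_n\int_0^1\mathcal A_nh_n\,dw$, where
\begin{gather*}
\mathcal A_0=-\frac{27}{16}+\frac3w-\frac{3}{2(1+w)},\qquad \mathcal A_1=\frac{114+15w^2}{128}-\frac{3w}2+\frac{9w^2}{8(1+w)}+\frac{3w^2}{16(1+w)^2},\\
\mathcal A_2=\frac{123-3w^2}{512},\qquad \mathcal A_3=\frac{w^2(7w^2-29)}{2048}.
\end{gather*}
The substitution $w=2p/(1+p^2)$, $t=(1-p^2)/(1+p^2)$ makes the integrands rational.
It gives $4h_n=(1+p^2)^2\pi_n(p)-\pi_n(0)$, with
\[
\pi_0=1-\tfrac12p^2,\quad \pi_1=\tfrac32-\tfrac12p^4,\quad \pi_2=3+\tfrac32p^2-p^4-\tfrac34p^6,\quad \pi_3=\tfrac{15}2(1+p^2)-\tfrac{15}4p^6-\tfrac32p^8.
\]
The integrals over $0<w<1$ are
\begin{align*}
\int h_0\Big\{1,\frac1w,\frac1{1+w}\Big\}&=\Big\{\frac1{20},\ \frac{\Lt}4-\frac5{48},\ \frac{3\Lt}4-\frac{59}{120}\Big\},\\
\int h_1\Big\{1,w,w^2,\frac{w^2}{1+w},\frac{w^2}{(1+w)^2}\Big\}&=\Big\{\frac{31}{280},\ \Lt-\frac{29}{48},\ \frac3{40},\ \frac{21\Lt}8-\frac{427}{240},\ \frac{1291}{80}-\frac{93\Lt}4\Big\},\\
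\int h_2\{1,w^2\}=\Big\{\frac{13}{42},\frac3{14}\Big\},&\qquad \int h_3\{w^2,w^4\}=\Big\{\frac{125}{168},\frac{33}{56}\Big\}.
\end{align*}
The terms $n=0,1,2,3$ thus contribute
\be
\Big(\frac{109}{320}-\frac38\Lt\Big)+\Big(\frac{73037}{35840}-\frac{93}{32}\Lt\Big)+\frac{131}{1792}-\frac{733}{86016}.
\ee
Adding (\ref{part1}) gives $\langle\Pi b\rangle=\frac{4255}{2688}-\frac32\Lt$, which is (\ref{kappa1}).

For the triangle averages put $\xi\equiv\xi_3=p^2$ and $\mu\equiv\xi_1\xi_2/\xi=(1-\xi)^2\sigma/4\xi$.
Then
\be
\langle\cdots\rangle_\triangle=\int_0^1dp\int_0^{2\pi}\frac{d\vartheta}{2\pi}(\cdots),\qquad P=\xi(1-\xi)(1+\mu).
\ee
The $\vartheta$-averages of $(1+\mu)^{-1}$ and $(1+\mu)^{-2}$ are $w$ and $\frac12(w+w^3)$, with $w=2p/(1+p^2)$ as above.

In the electric case, $PQ_1Q_2=(1-\xi)\xi^2\mu\,[\xi+(2+\xi)/(1+\mu)]$ and the other integrands are polynomials.
We find
\be
\langle P\rangle_\triangle=\frac4{21},\quad \langle PQ_3\rangle_\triangle=\frac{13}{280},\quad \langle PQ_3^2\rangle_\triangle=\frac{881}{55440},\quad \langle PQ_1Q_2\rangle_\triangle=\frac{19373}{13860}-2\Lt.
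\ee
By symmetry $c_E=\frac43\langle P(1+12Q_3+12Q_3^2+24Q_1Q_2)\rangle_\triangle$, which is (\ref{cE}).

In the magnetic case, the diagonal term $S_{\rm d}=P(\alpha_3^2+\beta_3^2)$ has $\vartheta$-average
\be
\frac{1-\xi}{1024}\big(180+316\xi-255\xi^2+946\xi^3+117\xi^4\big),
\ee
so $\langle S_{\rm d}\rangle_\triangle=\frac{9743}{55440}$.
The cross term $S_{\rm c}=P\,{\rm Re}\,[(\alpha_1-i\beta_1)(\alpha_2+i\beta_2)\hat k_2/\hat k_1]$ equals
\be
S_{\rm c}=\frac{(1-\xi)\xi^2}{4}\Big[9\mu^2-(67+18\xi)\mu+46-68\xi+18\xi^2-\frac{38+36\xi-6\xi^2}{1+\mu}+\frac{28+32\xi+12\xi^2}{(1+\mu)^2}\Big].
\ee
Its polynomial part averages to $\frac{394}{3465}$ and its last two terms to $\frac{659}{60}-16\Lt$, so $\langle S_{\rm c}\rangle_\triangle=\frac{30761}{2772}-16\Lt$.
Then $c_B=\frac8{27}\langle3S_{\rm d}+6S_{\rm c}\rangle_\triangle$, which is (\ref{cB}).

\begin{thebibliography}{99}
\bibitem{LFSG} A.~W.~W.~Ludwig, M.~P.~A.~Fisher, R.~Shankar and G.~Grinstein, Phys.\ Rev.\ B {\bf 50}, 7526 (1994).
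\bibitem{SOGR} S.~V.~Syzranov, P.~M.~Ostrovsky, V.~Gurarie and L.~Radzihovsky, ``Critical exponents at the unconventional disorder-driven transition in a Weyl semimetal,'' arXiv:1512.04130.
\bibitem{AY} A.~Adams and S.~Yaida, ``Disordered Holographic Systems II: Marginal Relevance of Imperfection,'' arXiv:1201.6366; see also arXiv:1102.2892.
\bibitem{HS} S.~A.~Hartnoll and J.~E.~Santos, ``Disordered horizons: Holography of randomly disordered fixed points,'' arXiv:1402.0872.
\bibitem{GL} A.~M.~Garc\'ia-Garc\'ia and B.~Loureiro, ``Marginal and Irrelevant Disorder in Einstein-Maxwell backgrounds,'' arXiv:1512.00194.
\bibitem{AN} O.~Aharony and V.~Narovlansky, ``The renormalization group flow in field theories with quenched disorder,'' arXiv:1803.08534.
\bibitem{GanL} K.~Ganesan and A.~Lucas, ``Breakdown of emergent Lifshitz symmetry in holographic matter with Harris-marginal disorder,'' arXiv:2004.06543.
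\bibitem{GLR} K.~Ganesan, A.~Lucas and L.~Radzihovsky, ``Renormalization group in quantum critical theories with Harris-marginal disorder,'' arXiv:2110.11978.
\bibitem{HSL} X.~Huang, S.~Sachdev and A.~Lucas, ``Disordered quantum critical fixed points from holography,'' arXiv:2306.03130.
\bibitem{AGR} D.~Are\'an, S.~Grieninger and P.~G.~Romeu, ``Disordered Charged Horizons,'' arXiv:2509.08164.
\bibitem{CLS} P.~Chesler, A.~Lucas and S.~Sachdev, ``Conformal field theories in a periodic potential: results from holography and field theory,'' arXiv:1308.0329.
\end{thebibliography}
\end{document}
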